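\documentclass[12pt]{amsart}
\title[Co-Hopfian property of random embeddings]{A co-Hopfian property for hyperbolic groups\\ with carpet or Menger curve boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm}

\newcommand\Z{{\mathbb Z}}
\newcommand\R{{\mathbb R}}
\newcommand\E{{\mathbb E}}
\newcommand\Prob{{\mathbb P}}
\newcommand\dee{\partial}
\newcommand\ind{\operatorname{ind}}
\newcommand\supp{\operatorname{supp}}
\newcommand\sd{\mathbin{\triangle}}
\renewcommand\:{\colon}
\newcommand\no{\noindent}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\begin{abstract}
Merenkov asked whether hyperbolic groups with Sierpi\'nski carpet or Menger curve boundary are quasi-isometrically co-Hopfian. We prove that every such group has this property in the measured sense: a random quasi-isometric self-embedding whose law does not depend on the base point is almost surely a quasi-isometry. More generally, if the boundary of a one-ended hyperbolic group has no cut pair, then every integrable measurable embedding of the group into itself is a measure equivalence of index one. The main step is a universal bound for the average stretch of embeddings into hyperbolic groups. The question for an arbitrary single embedding is not settled here.
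\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

\no
A group is \emph{co-Hopfian} if all of its injective endomorphisms are onto. Sela~\cite{Se97} proved that torsion-free one-ended hyperbolic groups have this property. Its large-scale counterpart concerns maps $f$ of a finitely generated group $G$ to itself such that
$$
\frac1\lambda d(x,y)-C\leq d(f(x),f(y))\leq\lambda\, d(x,y)+C
$$
in a word metric $d$. These are the $(\lambda,C)$-\emph{quasi-isometric embeddings}. One calls $G$ \emph{quasi-isometrically co-Hopfian} if each of them is a \emph{quasi-isometry}, i.e., has coarsely dense image. When $G$ is hyperbolic, $f$ induces a quasisymmetric embedding $\dee f$ of the boundary at infinity $\dee_\infty G$ into itself, and $f$ is a quasi-isometry exactly when $\dee f$ is onto. We refer to~\cite{GH90} for the basic theory of hyperbolic groups.

Merenkov~\cite{Me10} found a metric Sierpi\'nski carpet all of whose quasisymmetric self-embeddings are onto, and Hakobyan~\cite{Ha17} found a Menger curve of this kind. These spaces are built from slit domains and not from groups. The problem that led to them, posed in~\cite{Me10} and~\cite{KL12}, is to decide whether hyperbolic groups with carpet or Menger curve boundary are quasi-isometrically co-Hopfian. Local rigidity results for carpet groups were obtained in~\cite{Me14}. In the opposite direction, Stark and Woodhouse~\cite{SW21} constructed one-ended hyperbolic groups in which a subgroup of finite index is isomorphic to a quasiconvex subgroup of infinite index. The boundaries of their groups have cut pairs.

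We call a hyperbolic group $G$ \emph{rigid} if $\dee_\infty G$ is non-empty and the complement of every set of at most two points in $\dee_\infty G$ is connected. By~\cite{Bo98}, the rigid groups are the one-ended hyperbolic groups that are not virtually Fuchsian and do not split over a two-ended subgroup. All hyperbolic groups with carpet or Menger curve boundary are rigid. In particular, so is the fundamental group of every compact hyperbolic 3-manifold with totally geodesic boundary.

The group $G$ acts on the space of maps $f\: G\to G$ with $f(1)=1$ by changing the base point:
$$
(f\cdot x)(y)=f(x)^{-1}f(xy).
$$
We give this space the topology of pointwise convergence, and we say that a random map is \emph{invariant} if its law is preserved by the action.

\begin{theorem}\label{T:Qi}
Let $G$ be a rigid hyperbolic group. Every invariant random quasi-isometric embedding of $G$ into itself is almost surely a quasi-isometry. Equivalently, the induced quasisymmetric embedding of $\dee_\infty G$ is almost surely onto.
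\end{theorem}

The proof uses very little of the quasi-isometric inequalities. The upper one is needed only on average, and the lower one only to make the fibers finite. Let $G$ and $\Gamma$ be finitely generated groups, let $S$ be a finite symmetric generating set of $G$, and let $|\cdot|$ denote word length. Suppose that $G$ acts on the right on a standard probability space $(\Omega,\Prob)$, preserving the measure. A \emph{measurable embedding} of $G$ into $\Gamma$ is a measurable map $c\:\Omega\times G\to\Gamma$ such that
$$
c(\omega,xy)=c(\omega,x)\,c(\omega x,y)
$$
and almost every map $c(\omega,\cdot)$ has finite fibers. It is \emph{integrable} if its \emph{average stretch}
$$
\|c\|=\max_{s\in S}\E|c(\omega,s)|
$$
is finite. See~\cite{Mo06}, \cite{BFS13}, \cite{DKLT22} for these and closely related notions. A measurable embedding has an \emph{index} $\ind(c)\in(0,\infty]$, recalled in Section~\ref{S:Emb}, and it is a \emph{measure equivalence} if the index is finite. Theorem~\ref{T:Qi} is a consequence of the next result.

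\begin{theorem}\label{T:Index}
Every integrable measurable embedding of a rigid hyperbolic group into itself has index one.
\end{theorem}

\begin{corollary}\label{C:SB}
Let $G$ be a rigid hyperbolic group and let $\Gamma$ be finitely generated. If each of these groups has an integrable measurable embedding into the other, then both embeddings are measure equivalences and their indices are reciprocal. In particular, $G$ has no integrable measurable embedding into any of its finitely generated subgroups of infinite index.
\end{corollary}

The simplest measurable embeddings are the periodic ones. A monomorphism $\psi\: H\to\Gamma$ defined on a subgroup $H$ of finite index in $G$ gives such an embedding, with $\Omega=H\backslash G$ and index $[\Gamma:\psi(H)]/[G:H]$. For these embeddings Theorem~\ref{T:Index} contains the case of rigid groups in the conjecture of~\cite{SW21} and in Lazarovich's finite index rigidity theorem~\cite{Laz23}. The examples in~\cite{SW21} show that ``rigid'' cannot be weakened to ``one-ended'' in Theorems~\ref{T:Qi} and~\ref{T:Index}. Measurable self-embeddings of mapping class groups were recently studied by Gurieva~\cite{Gu26}.

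If $b\:\Omega\to\Gamma$ is measurable and $\E|b|<\infty$, we call
$$
c^b(\omega,x)=b(\omega)^{-1}c(\omega,x)\,b(\omega x)
$$
a \emph{modification} of $c$. The following a priori bound is the main ingredient in Theorem~\ref{T:Index}.

\begin{theorem}\label{T:Stretch}
Let $G$ be a rigid hyperbolic group and let $\Gamma$ be a hyperbolic group, both with fixed word metrics. There is a constant $C_0$ such that every integrable measurable embedding $c$ of $G$ into $\Gamma$ has a modification with $\|c^b\|\leq C_0$.
\end{theorem}

This is a measured analog of the theorem of Rips and Sela~\cite{RS94} that a rigid group has only finitely many conjugacy classes of embeddings into a hyperbolic group. The closest earlier work known to us is that of Lazarovich, Krishna and Mj~\cite{LKM26} on the average distortion of commensurators.

The idea of pulling back Mineyev's bicombing~\cite{Mi01} to a 2-complex comes from~\cite{Laz23}, which builds on Delzant~\cite{De95}. We combine it with a linear inequality for finitely supported cochains on a rigid group, proved in Section~\ref{S:Coch}. This is the only place where the absence of cut pairs is used; a different quantitative form of that hypothesis appears in~\cite{BGT26}. Lemma~\ref{L:Med} is in the spirit of a counting lemma of Benjamini and Schramm~\cite{BS01}, and Section~\ref{S:Fib} adapts the boundary measure argument of Adams~\cite{Ad94}. As in Sela's proof, the a priori bound is finally applied to all iterates of one embedding. In place of the pigeonhole principle for conjugacy classes we use a martingale estimate.

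We do not prove that rigid groups are quasi-isometrically co-Hopfian. These groups are not amenable, so the orbit closure of a single embedding need not carry an invariant measure. Theorem~\ref{T:Qi} says that the set of counterexamples, if there are any, is null for every invariant probability measure.

\section{Measurable embeddings}\label{S:Emb}

\no
We ignore null sets. We always assume that the action on $\Omega$ is free, which can be arranged by taking the product with the Bernoulli shift $[0,1]^G$.

Let $c$ be a measurable embedding of $G$ into $\Gamma$. Give $\Sigma=\Omega\times\Gamma$ the product of $\Prob$ and the counting measure, and let $G$ act on it by
$$
(\omega,\gamma)\cdot x=(\omega x,\ c(\omega,x)^{-1}\gamma).
$$
Finiteness of the fibers of $c$ is equivalent to the existence of a measurable fundamental domain $Y$ for this action. Indeed, if the fibers are finite, each orbit meets each set $\Omega\times\{\gamma\}$ in a finite set. We may then select the first point of the orbit with respect to an enumeration of $\Gamma$ and a Borel linear order on $\Omega$. Conversely, if $Y$ exists, the set $\Omega\times\{1\}$ meets almost every orbit in a finite set, because it has finite measure.

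Let $Z=Z(c)$ be the space of orbits $[\omega,\gamma]$, with the measure $m$ that comes from $Y$. The \emph{index} of $c$ is
$$
\ind(c)=m(Z).
$$
The group $\Gamma$ acts on $Z$ by $[\omega,\gamma]t=[\omega,\gamma t]$ and preserves $m$. We call the random point $p=[\omega,1]$ the \emph{base point} of $c$. Its law has the density
$$
n([\omega,\gamma])=\#\{x\in G\: c(\omega,x)=\gamma\}
$$
with respect to $m$. Since $n$ is integer-valued, we have
\begin{equation}\label{E:Core}
m\{n>0\}\leq1.
\end{equation}

The map $(\omega,\gamma)\mapsto(\omega,b(\omega)\gamma)$ conjugates the action defined by $c^b$ to the action defined by $c$. Thus $c^b$ is a measurable embedding, and we identify $Z(c^b)$ with $Z(c)$. The measure and the action of $\Gamma$ are unchanged, and the base point $p$ is replaced by $p\,b(\omega)$. We do not distinguish between embeddings that differ by an isomorphism of the actions on the probability spaces. Being a modification is an equivalence relation.

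Let $c$ be a measurable embedding of $G$ into $H$ defined over $\Omega$, and let $c'$ be a measurable embedding of $H$ into $\Gamma$ defined over $\Omega'$. Their \emph{composition} is defined over $\Omega\times\Omega'$, with the product measure, by
$$
(\omega,\omega')x=(\omega x,\ \omega'c(\omega,x)),\qquad
(c'\circ c)((\omega,\omega'),x)=c'(\omega',c(\omega,x)).
$$
This operation is associative. There is a $\Gamma$-equivariant projection
$$
\pi\: Z(c'\circ c)\to Z(c'),\qquad \pi[\omega,\omega',\gamma]=[\omega',\gamma],
$$
and it takes the base point to the base point.

\begin{lemma}\label{L:Comp}
We have
$$
\|c'\circ c\|\leq\|c'\|\cdot\|c\|,\qquad \ind(c'\circ c)=\ind(c')\cdot\ind(c).
$$
If $c$ and $c'$ are integrable and one of them is replaced by a modification, then $c'\circ c$ is replaced by a modification and $\pi$ does not change.
\end{lemma}
\no
\emph{Proof.}
The first inequality follows from $\E|c'(\omega',h)|\leq\|c'\|\cdot|h|$ and the independence of $\omega$ and $\omega'$. Let $Y'\subset\Omega'\times\Gamma$ be a fundamental domain for $H$. The formula
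\begin{equation}\label{E:Prod}
([\omega,h],y)\mapsto[\omega,\ y\cdot h^{-1}]
\end{equation}
defines a measure preserving bijection of $Z(c)\times Y'$ onto $Z(c'\circ c)$, under which $\pi$ is the second projection. Hence the index is multiplicative.

Replacing $c'$ by $(c')^b$ modifies the composition by the function $b(\omega')$. Replacing $c$ by $c^b$ modifies it by $\beta=c'(\omega',b(\omega))$, after the measure preserving change of variables $(\omega,\omega')\mapsto(\omega,\omega'b(\omega))$. Here $\E|\beta|\leq\|c'\|\cdot\E|b|<\infty$. The projection is unchanged because $[\omega',\beta\gamma]=[\omega'b(\omega),\gamma]$.
\qed

\smallskip
When the index of $c$ is large, the base point of $c'\circ c$ can be spread along the fibers of $\pi$.

\begin{lemma}\label{L:Spread}
Suppose that the action on $\Omega$ is ergodic and $\ind(c)\geq I$, where $0<I<\infty$. There is a random pair $(\omega,g)\in\Omega\times H$, with $\omega$ distributed according to $\Prob$, that has the following property. Let $c'$ be any measurable embedding of $H$ into $\Gamma$, let $n'$ be the density of its base point, and let $\omega'$ be independent of $(\omega,g)$. Then the point
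$$
z'=[\omega,\omega',c'(\omega',g)]\in Z(c'\circ c)
$$
has density at most $(n'\circ\pi)/I$, and $\pi(z')$ has density $n'$.
\end{lemma}
\no
\emph{Proof.}
Consider the measurable functions $\theta\geq0$ on $\Omega\times H$ such that
$$
\sum_{h\in H}\theta(\omega,h)\leq1,\qquad\sum_{x\in G}\theta((\omega,h)\cdot x)\leq\frac1I.
$$
By exhaustion there is a maximal one. Assume that $\int\theta<1$. Then the first inequality is strict on a non-null set $\Omega_0\subseteq\Omega$. Since $\ind(c)\geq I$, the second is strict on a non-null set $Z_0\subseteq Z(c)$. The set of all $\omega$ such that $[\omega,h]\in Z_0$ for some $h$ is invariant and non-null, so it has full measure. Hence there are $h\in H$, $\epsilon>0$, and a non-null set $A\subseteq\Omega_0$ such that both inequalities hold with margin $\epsilon$ on $A\times\{h\}$. We may shrink $A$ so that $A\times\{h\}$ meets each orbit at most once. Then $\theta$ can be increased by $\epsilon$ on this set, a contradiction.

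Thus $\theta$ is the density of a random pair $(\omega,g)$. The law of $\omega$ is $\Prob$, and $[\omega,g]$ has density at most $1/I$ on $Z(c)$.

The point $\omega'g$ has the same law as $\omega'$ and is independent of $(\omega,g)$. Therefore $\pi(z')=[\omega'g,1]$ has density $n'$. Write $(\omega'g,1)=y\cdot k$ with $y\in Y'$ and $k\in H$. Then $(\omega',c'(\omega',g))=y\cdot kg^{-1}$, so in the coordinates~(\ref{E:Prod}) we have $z'=([\omega,g]k^{-1},y)$. Given $y$ and $k$, the first coordinate has density at most $1/I$.
\qed

\section{Cochains with small coboundary}\label{S:Coch}

\no
In this section $G$ is a hyperbolic group. We write
$$
(y|z)_x=\frac12\big(d(x,y)+d(x,z)-d(y,z)\big)
$$
and fix an integer $\delta\geq0$ such that $(y|z)_x\geq\min\{(y|w)_x,(w|z)_x\}-\delta$ for all points of $G$. For $F\subseteq G$, let $F^R$ be the set of all $x\in G$ for which there are $z_1,z_2,z_3\in F$, not necessarily distinct, with $(z_i|z_j)_x\leq R$ whenever $i\neq j$. Thus $F^R$ consists of approximate centers of triangles with vertices in $F$. It contains the $R$-neighborhood of $F$.

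\begin{lemma}\label{L:Med}
For every integer $R\geq0$ there is a constant $C_R$ such that $\#F^R\leq C_R\cdot\#F$ for every finite set $F\subset G$.
\end{lemma}
\no
\emph{Proof.}
Fix $o\in F$. Choose an increasing sequence of sets $N_k\subseteq F$, $k\in\Z$, such that $N_k=\{o\}$ for $k\leq0$ and each $N_k$ is maximal with the property that $(w|w')_o<k$ for distinct $w,w'\in N_k$. For $w\in F\setminus\{o\}$, let $k(w)$ be the least $k$ with $w\in N_k$. Let $y_w$ be the point at distance $\min\{k(w),d(o,w)\}$ from $o$ on a fixed geodesic from $o$ to $w$. It is enough to show that each $x\in F^R$ is within a bounded distance of $F$ or of some $y_w$.

Put $R_1=R+\delta$ and $r=d(o,x)$, and assume that $d(x,F)>4R_1+2\delta$. At most one of the products $(o|z_i)_x$ exceeds $R_1$. So there are $z,z'\in F$ such that $(o|z)_x$, $(o|z')_x$, and $(z|z')_x$ are at most $R_1$. The identities
$$
(x|z)_o=r-(o|z)_x,\qquad (z|z')_o=r-(o|z)_x-(o|z')_x+(z|z')_x
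$$
show that $(x|z)_o$ and $(x|z')_o$ are at least $r-R_1$, and $|(z|z')_o-r|\leq2R_1$.

Let $k=r+2R_1+2\delta+1$ and $k'=r-2R_1-2\delta$. Both $z$ and $z'$ are at distance at least $k$ from $o$. By maximality there are $w,w'\in N_k$ with $(z|w)_o\geq k$ and $(z'|w')_o\geq k$. They are distinct, because $(z|z')_o<k-\delta$. Also $(w|w')_o\geq k'$, so one of them, say $w$, is not in $N_{k'}$. Hence $k'<k(w)\leq k\leq d(o,w)$. Now $(x|w)_o\geq r-R_1-\delta$ and $(y_w|w)_o=k(w)$, and therefore $(x|y_w)_o\geq k'-\delta$. This gives
$$
d(x,y_w)\leq r+k-2k'+2\delta=6R_1+8\delta+1.
$$
\qed

\smallskip
From now on we take for $S$ the set of non-trivial elements in a large ball of some word metric. The complex obtained from the Cayley graph by filling in all triangles is then simply connected, see~\cite{GH90}. This choice changes average stretches only by a bounded factor. We use cochains on this complex with coefficients in $\Z/2$, and we denote the coboundary by $d$. For a cochain $a$, let $|a|$ be the number of ordered simplices on which $a$ does not vanish.

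If $G$ is non-elementary, it is not amenable. Hence there is a constant $\kappa$ such that
\begin{equation}\label{E:Cheeger}
|u|\leq\kappa\,|du|
\end{equation}
for all finitely supported 0-cochains $u$. For rigid groups there is a similar inequality one dimension higher.

\begin{proposition}\label{P:Coch}
Let $G$ be rigid. There is a constant $C$ and a $G$-equivariant rule that assigns to each finitely supported 1-cochain $a$ a finitely supported 0-cochain $u$ such that
$$
|a+du|\leq C\,|da|.
$$
\end{proposition}
\no
\emph{Proof.}
Fix five geodesic rays $\gamma_1,\dots,\gamma_5$ from $1$ with distinct endpoints $\zeta_1,\dots,\zeta_5\in\dee_\infty G$. Since $a$ is finitely supported, it can be evaluated on a ray. Let $u(x)$ be the value that occurs at least three times among
$$
a(x\gamma_1),\dots,a(x\gamma_5).
$$
This rule is equivariant. The five rays diverge from each other, so if $x$ is far from the support of $a$, at most one of the rays $x\gamma_i$ meets that support. Thus $u$ is finitely supported.

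Let $F$ be the set of vertices of the triangles on which $da\neq0$. We claim that there is $R$, depending only on $G$, such that $a+du$ vanishes on every edge $(x,xs)$ with $x\notin F^R$. By Lemma~\ref{L:Med} this proves the proposition.

Suppose that the claim is false. By equivariance there are $s\in S$ and cochains $a_k$, with associated $u_k$ and $F_k$, such that $1\notin F_k^{k}$ and $(a_k+du_k)(1,s)\neq0$. After passing to a subsequence, the sets $F_k$ converge in $G\cup\dee_\infty G$, in the Hausdorff sense, to a possibly empty set $E$. We have $E\subseteq\dee_\infty G$, because $d(1,F_k)>k$. Moreover, $E$ has at most two points, since three distinct points of $E$ would give triples in $F_k$ with bounded Gromov products at $1$.

Let $i$ and $j$ be such that $\zeta_i\notin E$ and $s\zeta_j\notin E$. The boundary $\dee_\infty G$ is connected and has no cut point, so it is locally connected~\cite{BM91}. The connected open set $\dee_\infty G\setminus E$ therefore contains a compact connected set $L$ with $\zeta_i,s\zeta_j\in L$. For every fixed $D$, the $D$-neighborhood of the union of all geodesic rays from $1$ to $L$ accumulates only on $L$. Hence it is disjoint from $F_k$ for large $k$.

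Two geodesic rays from $1$ whose endpoints are equal, or close enough, stay a uniformly bounded distance apart until they are far beyond the support of $a_k$. The ladder between them consists of edge loops of uniformly bounded length. Each such loop bounds a sum of triangles that lie within a uniform distance $D$ of the rays. If the endpoints are in $L$ and $k$ is large, then $da_k$ vanishes on all these triangles, and so $a_k$ takes the same value on the two rays.

Thus for large $k$ the value of $a_k$ on a ray from $1$ to $\zeta\in L$ is a well-defined locally constant function of $\zeta$. It is constant because $L$ is connected. The same ladder argument applies to the edge $(1,s)$ followed by the ray $s\gamma_j$, and we obtain
$$
a_k(\gamma_i)=a_k(1,s)+a_k(s\gamma_j).
$$
This holds for at least three values of $i$ and, independently, at least three values of $j$. Therefore $u_k(1)=a_k(1,s)+u_k(s)$, a contradiction.
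\qed

\section{Average stretch}\label{S:Stretch}

\no
Let $\Gamma$ be a hyperbolic group with a generating set $S_\Gamma$. We identify the set of oriented edges of its Cayley graph with $\Gamma\times S_\Gamma$ and put
$$
W=\Gamma\times W_0,\qquad W_0=S_\Gamma\times(0,\infty).
$$
The group $\Gamma$ acts on $W$ by left multiplication in the first factor. We write $|U|$ for the measure of $U\subseteq W$ with respect to the product of the counting and Lebesgue measures.

\begin{lemma}\label{L:Walls}
There are a constant $T$ and measurable sets $Q(a,b)=Q(b,a)\subset W$, defined $\Gamma$-equivariantly for $a,b\in\Gamma$, such that
$$
d(a,b)\leq|Q(a,b)|\leq T\,d(a,b),\qquad |Q(a,b)\sd Q(b,c)\sd Q(c,a)|\leq T.
$$
\end{lemma}
\no
\emph{Proof.}
Mineyev~\cite[Theorem~10]{Mi01} constructs equivariant real 1-chains $q(a,b)=-q(b,a)$ with boundary $b-a$, and a constant $T_0$, with the following properties. The chain $q(a,b)$ is supported in the $T_0$-neighborhood of any geodesic from $a$ to $b$, and
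$$
\|q(a,b)\|_1\leq T_0\,d(a,b),\qquad\|q(a,b)+q(b,c)+q(c,a)\|_1\leq T_0.
$$
The coefficients of these chains are uniformly bounded, see~\cite[Section~3]{Laz23}. Let $Q(a,b)$ be the set of pairs $(e,t)$, where $e$ is an oriented edge and $0<t<|q(a,b)(e)|$. Then $|Q(a,b)|=2\|q(a,b)\|_1$. Pairing $q(a,b)$ with the coboundary of the function $d(a,\cdot)$ gives $d(a,b)\leq\|q(a,b)\|_1$.

Let $\alpha_1,\alpha_2,\alpha_3$ be the coefficients of an edge $e$ in $q(a,b)$, $q(b,c)$, $q(c,a)$, ordered so that $|\alpha_1|\geq|\alpha_2|\geq|\alpha_3|$. The part of the symmetric difference that lies over $e$ has measure
$$
|\alpha_1|-|\alpha_2|+|\alpha_3|\leq|\alpha_1+\alpha_2+\alpha_3|+2|\alpha_3|.
$$
If $\alpha_3\neq0$, then $e$ is within distance $T_0$ of all three sides of a geodesic triangle with vertices $a,b,c$. The number of such edges is uniformly bounded, and we finish by summing over $e$.
\qed

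\smallskip
Proposition~\ref{P:Coch} will replace points of $\Gamma$ by pairs $(a,U)$, where $a\in\Gamma$ and $U\subset W$ has finite measure. The next lemma turns such pairs back into points.

\begin{lemma}\label{L:Retr}
There is a constant $T_1$ and an equivariant assignment of a non-empty set $P(a,U)\subseteq\Gamma$ to every such pair, so that
$$
d(\gamma,a)\leq|U|+T_1,\qquad d(\gamma,\gamma')\leq|Q(a,a')\sd U\sd U'|+T_1
$$
for all $\gamma\in P(a,U)$ and $\gamma'\in P(a',U')$. The set $P(a,U)$ is a Borel function of the numbers $|Q(a,\gamma)\sd U|$, $\gamma\in\Gamma$.
\end{lemma}
\no
\emph{Proof.}
Let $\Delta$ be the set of functions $h\:\Gamma\to\R$ such that $h(\gamma)+h(\gamma')\geq d(\gamma,\gamma')$ for all $\gamma,\gamma'$. For $h\in\Delta$ put $h^*(\gamma)=\sup_{\gamma'}(d(\gamma,\gamma')-h(\gamma'))$. The iterates of the operation $h\mapsto(h+h^*)/2$ converge pointwise to a minimal element $\bar h\leq h$ of $\Delta$, and $\|\bar h-\bar h'\|_\infty\leq\|h-h'\|_\infty$. This is a construction of Dress, see~\cite[Proposition~3.1]{La13}, and it is evidently equivariant. Since $\Gamma$ is hyperbolic, there is a constant $\delta_1$ such that every minimal element of $\Delta$ is at most $\delta_1$ at some point~\cite[Proposition~1.3]{La13}.

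Given $(a,U)$, let $h(\gamma)=|Q(a,\gamma)\sd U|+T$. By Lemma~\ref{L:Walls},
$$
h(\gamma)+h(\gamma')\geq|Q(a,\gamma)\sd Q(a,\gamma')|+2T\geq d(\gamma,\gamma'),
$$
so $h\in\Delta$. Define $P(a,U)=\{\bar h\leq\delta_1\}$. For $\gamma$ in this set,
$$
d(\gamma,a)\leq\bar h(\gamma)+\bar h(a)\leq\delta_1+|U|+T.
$$
If $h'$ corresponds to $(a',U')$, then $\|h-h'\|_\infty\leq|Q(a,a')\sd U\sd U'|+T$, again by Lemma~\ref{L:Walls}. For $\gamma'\in P(a',U')$ we conclude that
$$
d(\gamma,\gamma')\leq\bar h(\gamma)+\bar h(\gamma')\leq2\delta_1+|Q(a,a')\sd U\sd U'|+T.
$$
\qed

\smallskip
Let $c$ be a measurable embedding of a non-elementary hyperbolic group $G$ into $\Gamma$. The group $G$ acts on $\Omega\times W$ by $(\omega,w)\cdot x=(\omega x,c(\omega,x)^{-1}w)$, with the fundamental domain $Y\times W_0$. A measurable family of cochains $a_{\omega,w}$ on $G$ is \emph{equivariant} if $a_{(\omega,w)\cdot x}(\sigma)=a_{\omega,w}(x\sigma)$ for all simplices $\sigma$. For such a family we have the mass transport identity
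\begin{equation}\label{E:Mtp}
\langle a\rangle:=\int_{Y\times W_0}|a_{\omega,w}|=\sum_\sigma\E\,|\{w\: a_{\omega,w}(\sigma)=1\}|,
\end{equation}
where $\sigma$ runs over the finitely many ordered simplices of the relevant dimension whose first vertex is $1$. In particular, if the right-hand side is finite, then almost every $a_{\omega,w}$ is finitely supported.

\smallskip
\no
\emph{Proof of Theorem~\ref{T:Stretch}.}
Define an equivariant family of 1-cochains by declaring that $a_{\omega,w}(x,y)=1$ if and only if
$$
w\in Q(c(\omega,x),c(\omega,y)).
$$
By~(\ref{E:Mtp}) and Lemma~\ref{L:Walls},
$$
\langle a\rangle\leq\#S\cdot T\|c\|<\infty,\qquad\langle da\rangle\leq(\#S)^2\,T.
$$
Note that the second bound does not involve $c$. Let $u_{\omega,w}$ be the 0-cochain that Proposition~\ref{P:Coch} assigns to $a_{\omega,w}$. This family is equivariant. It is measurable because there are only countably many finitely supported cochains. Integrating over $Y\times W_0$ and using~(\ref{E:Cheeger}), we get
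$$
\langle a+du\rangle\leq C(\#S)^2\,T,\qquad\langle u\rangle\leq\kappa\big(\langle a\rangle+\langle a+du\rangle\big)<\infty.
$$

Let $U_\omega=\{w\: u_{\omega,w}(1)=1\}$, so that $\E|U_\omega|=\langle u\rangle<\infty$. By equivariance, $\{w\: u_{\omega,w}(s)=1\}=c(\omega,s)U_{\omega s}$. Hence for each $s\in S$,
\begin{equation}\label{E:Short}
\E\,\big|Q(1,c(\omega,s))\sd U_\omega\sd c(\omega,s)U_{\omega s}\big|\leq\langle a+du\rangle.
\end{equation}
Let $b(\omega)$ be the first element of $P(1,U_\omega)$ in a fixed enumeration of $\Gamma$. By Lemma~\ref{L:Retr}, $b$ is measurable and $\E|b|<\infty$. The point $c(\omega,s)b(\omega s)$ belongs to $P(c(\omega,s),c(\omega,s)U_{\omega s})$, and its distance from $b(\omega)$ is $|c^b(\omega,s)|$. Lemma~\ref{L:Retr} and~(\ref{E:Short}) now give
$$
\|c^b\|\leq C(\#S)^2\,T+T_1.
$$
\qed

\smallskip
A modification with bounded average stretch is unique up to a displacement of bounded mean.

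\begin{lemma}\label{L:Uniq}
Let $G$ be a non-elementary hyperbolic group and let $\Gamma$ be a hyperbolic group. There is a constant $C$ such that
$$
\E|b|\leq C\big(\|c\|+\|c^b\|+1\big)
$$
for every measurable embedding $c$ of $G$ into $\Gamma$ and every modification $c^b$.
\end{lemma}
\no
\emph{Proof.}
Let $v_{\omega,w}(x)=1$ if and only if $w\in Q(c(\omega,x),c(\omega,x)b(\omega x))$. This is an equivariant family of 0-cochains, and
$$
\E|b|\leq\langle v\rangle\leq T\,\E|b|<\infty.
$$
So almost every $v_{\omega,w}$ is finitely supported, and~(\ref{E:Cheeger}) gives $\langle v\rangle\leq\kappa\langle dv\rangle$. Cut the quadrilateral with vertices $1$, $b(\omega)$, $c(\omega,s)b(\omega s)$, $c(\omega,s)$ into two triangles. Lemma~\ref{L:Walls} shows that
$$
|\{w\: dv_{\omega,w}(1,s)=1\}|\leq T\big(|c(\omega,s)|+|c^b(\omega,s)|+2\big).
$$
The lemma follows from~(\ref{E:Mtp}).
\qed

\section{Size of the fibers}\label{S:Fib}

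\no
Recall that $n(p)$ is the cardinality of the fiber of $c(\omega,\cdot)$ that contains $1$.

\begin{proposition}\label{P:Fib}
Let $G$ be a non-elementary hyperbolic group and let $\Gamma$ be finitely generated. For all $C,\eta>0$ there is $k$ such that every measurable embedding $c$ of $G$ into $\Gamma$ with $\|c\|\leq C$ satisfies
$$
\Prob(n(p)>k)<\eta.
$$
\end{proposition}
\no
\emph{Proof.}
Choose $\alpha>0$ so that $A=\sum_{\gamma\in\Gamma}e^{-\alpha|\gamma|}$ is finite, and put
$$
M(z)=\sum_{\gamma\in\Gamma}e^{-\alpha|\gamma|}\,n(z\gamma),\qquad z\in Z.
$$
Then $M\geq n$ and $\int M\,dm=A$. For $\sigma=(\omega,\gamma)\in\Sigma$ define a probability measure on $G$ by
$$
\mu_\sigma(\{y\})=\frac{e^{-\alpha d(\gamma,c(\omega,y))}}{M([\sigma])}.
$$
It satisfies $\mu_{\sigma\cdot x}=x^{-1}\mu_\sigma$. We write $\mu_\omega=\mu_{(\omega,1)}$ and $M_\omega=M([\omega,1])$. If $s\in S$ and $D=|c(\omega,s)|$, then
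\begin{equation}\label{E:Compar}
e^{-\alpha D}M_\omega\leq M_{\omega s}\leq e^{\alpha D}M_\omega,\qquad
e^{-2\alpha D}\mu_\omega\leq s\mu_{\omega s}\leq e^{2\alpha D}\mu_\omega.
\end{equation}

Let $\mathcal T_R\subset G^3$ be the set of triples whose pairwise Gromov products at $1$ are at most $R$. By Lemma~\ref{L:Med}, a given triple lies in $x\mathcal T_R$ for at most $3C_R$ elements $x$. Therefore, for every $k>0$,
\begin{equation}\label{E:Tripod}
\begin{aligned}
\E\big[\mu_\omega^{\otimes3}(\mathcal T_R);\ M_\omega>k\big]
&\leq\int_{\{\sigma\in Y\:M([\sigma])>k\}}\ \sum_{x\in G}\mu_\sigma^{\otimes3}(x\mathcal T_R)\\
&\leq3C_R\cdot m\{M>k\}\leq\frac{3C_RA}{k}.
\end{aligned}
\end{equation}

Suppose that the proposition fails. Then there are embeddings $c_i$ with $\|c_i\|\leq C$ and $\Prob(M_\omega>i)\geq\eta$. We regard $M_\omega$ and $|c_i(\omega,s)|$ as elements of $[0,\infty]$, and $\mu_\omega$ as a probability measure on the compact space $G\cup\dee_\infty G$. Along a subsequence the random vectors
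$$
\big(M_\omega,\ \mu_\omega,\ (M_{\omega s},\mu_{\omega s},|c_i(\omega,s)|)_{s\in S}\big)
$$
converge in law to a vector $(M',\mu',(M'_s,\mu'_s,D_s)_{s\in S})$. Each pair $(M'_s,\mu'_s)$ has the law of $(M',\mu')$. Each $D_s$ has mean at most $C$, so the inequalities~(\ref{E:Compar}) pass to the limit. Hence, almost surely,
\begin{equation}\label{E:Inv}
M'_s=\infty\iff M'=\infty,\qquad s\cdot\supp\mu'_s=\supp\mu'.
\end{equation}
The event $\{M'=\infty\}$ has probability at least $\eta$.

On this event $\mu'$ is carried by $\dee_\infty G$, because $\mu_\omega(\{y\})\leq1/M_\omega$ for all $y\in G$. Every triple of distinct boundary points has an open neighborhood $O$ such that $O\cap G^3\subseteq\mathcal T_R$ for some $R$. By~(\ref{E:Tripod}) and lower semicontinuity,
$$
\E\big[(\mu')^{\otimes3}(O);\ M'>k\big]\leq\frac{3C_RA}{k}
$$
for every $k$. Countably many such sets $O$ cover the space of distinct triples. Thus on $\{M'=\infty\}$ the support of $\mu'$ almost surely consists of one or two boundary points.

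Now take the expectation, over the event $\{M'=\infty\}$, of the counting measure on $\supp\mu'$. This is a non-zero finite measure on $\dee_\infty G$, and by~(\ref{E:Inv}) it is $G$-invariant. A non-elementary hyperbolic group has no such measure.
\qed

\section{Co-Hopfian property}\label{S:CoHopf}

\no
Throughout this section $G$ is a rigid hyperbolic group. An \emph{embedding} means an integrable measurable embedding of $G$ into itself.

We first fix constants that depend only on $G$. Let $C_0\geq1$ be as in Theorem~\ref{T:Stretch}. By Lemma~\ref{L:Uniq} there is $C_1$ such that $\E|b|\leq C_1$ whenever $\|c\|$ and $\|c^b\|$ are at most $C_0^3$. Put $\eta=1/20$, and let $k\geq1$ be given by Proposition~\ref{P:Fib} for $C_0$ and $\eta$. Let $B$ be the closed ball of radius $C_1/\eta$ about $1$ in $G$. Finally, choose $\epsilon>0$ and then $I<\infty$ so that
\begin{equation}\label{E:Const}
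k\epsilon\cdot\#B<\eta,\qquad\frac{2k\cdot\#B}{\epsilon^3I}<\eta.
\end{equation}

\begin{proposition}\label{P:Upper}
Every embedding has index at most $I$.
\end{proposition}
\no
\emph{Proof.}
The index of an embedding is the average of the indices of its ergodic components, and almost all of these components are integrable. So assume for contradiction that $c$ is an ergodic embedding with $\ind(c)\geq I$. After a modification we have $\|c\|\leq C_0$. Fix a random pair $(\omega,g)$ as in Lemma~\ref{L:Spread}.

Let $c^{(j)}$ be the $j$-fold composition of $c$, and let $Z_j=Z(c^{(j)})$. Since $c^{(j+1)}=c^{(j)}\circ c$, we have equivariant projections $\pi\: Z_{j+1}\to Z_j$. By Theorem~\ref{T:Stretch}, each $c^{(j)}$ has a modification $c_j$ with $\|c_j\|\leq C_0$. Let $n_j$ be the density of its base point in $Z_j$.

Fix a large integer $N$. For $1\leq j\leq N$, let $z_j\in Z_j$ be the projection of the base point of $c_N$, and let $\rho_j$ be the density of $z_j$. Thus $z_j=\pi(z_{j+1})$.

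\smallskip
\emph{Step 1. The densities $\rho_j$ are neither small nor large.}
Let $1\leq j\leq N-2$. By Lemma~\ref{L:Comp}, the embedding $(c_j\circ c)\circ c_{N-j-1}$ has average stretch at most $C_0^3$, and $c_N$ is a modification of it. Projecting the two base points to $Z_{j+1}$, we obtain
\begin{equation}\label{E:Close}
z_{j+1}=p\,b,\qquad z_j=\pi(p)\,b,\qquad\E|b|\leq C_1,
\end{equation}
where $p=[\omega,\omega',1]$ is the base point of $c_j\circ c$. Here $\pi(p)$ has density $n_j$, and $\Prob(b\notin B)\leq\eta$.

By~(\ref{E:Core}), when $b\in B$ the point $z_{j+1}$ lies in a fixed set of measure at most $\#B$. The same is true for $z_j$. Hence
\begin{equation}\label{E:Low}
\Prob(\rho_i(z_i)<\epsilon)\leq\eta+\epsilon\cdot\#B\leq2\eta,\qquad i=j,\ j+1.
\end{equation}
The set $\{\rho_j>1/\epsilon\}$ has measure at most $\epsilon$. If $z_j$ lies in it and $b\in B$, then $\pi(p)$ lies in a fixed set of measure at most $\epsilon\cdot\#B$. Since $n_j(\pi(p))\leq k$ outside an event of probability $\eta$, we get
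\begin{equation}\label{E:High}
\Prob(\rho_j(z_j)>1/\epsilon)\leq2\eta+k\epsilon\cdot\#B\leq3\eta.
\end{equation}

\smallskip
\emph{Step 2. A move of bounded length.}
We enlarge the probability space by sampling $g$ from its conditional law given $\omega$, independently of everything else. Let
$$
z'=p\,c_j(\omega',g).
$$
By Lemma~\ref{L:Spread}, the density of $z'$ is at most $(n_j\circ\pi)/I$, and $\pi(z')$ has the same law as $\pi(p)$. Enlarging the space once more, we choose $b'\in G$ so that $(\pi(z'),b')$ has the same law as $(\pi(p),b)$. Put
$$
t=b^{-1}c_j(\omega',g)\,b'.
$$
By~(\ref{E:Close}) we have $z_{j+1}t=z'b'$, and $z_jt=\pi(z')b'$ has the same law as $z_j$.

The means of $|b|$ and $|b'|$ are at most $C_1$. Given $g$, the mean of $|c_j(\omega',g)|$ is at most $C_0|g|$, and the law of $g$ depends only on $c$. Hence there is a finite set $K\subset G$, \emph{independent of $j$ and $N$}, such that $\Prob(t\notin K)\leq\eta$.

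\smallskip
\emph{Step 3. The choice of $j$.}
For a fixed $x\in G$ consider the random variables
$$
r_j(x)=\frac{\rho_j(z_jx)}{\rho_j(z_j)},\qquad1\leq j\leq N.
$$
They form a non-negative supermartingale for the increasing $\sigma$-algebras generated by the points $z_j$. Indeed, if $A\subseteq\{\rho_j>0\}$ is measurable, then
$$
\begin{aligned}
\E\big[r_{j+1}(x);\ z_j\in A\big]&\leq\Prob\big(z_{j+1}\in\pi^{-1}(A)x\big)\\
&=\Prob(z_j\in Ax)=\E\big[r_j(x);\ z_j\in A\big].
\end{aligned}
$$
Therefore $X_j(x)=e^{-r_j(x)}$ is a submartingale with values in $[0,1]$, and
$$
\sum_j\E\big(X_{j+1}(x)-X_j(x)\big)^2\leq\sum_j\E\big(X_{j+1}(x)^2-X_j(x)^2\big)\leq1.
$$
It follows that for some $j\leq N-2$,
$$
\sum_{x\in K}\E\big(X_{j+1}(x)-X_j(x)\big)^2\leq\frac{\#K}{N-2}.
$$
We take $N$ large and fix this $j$. By Chebyshev's inequality, outside an event of probability $\eta$ we then have
\begin{equation}\label{E:Stable}
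r_j(x)\geq\epsilon^2\ \Longrightarrow\ r_{j+1}(x)\geq\epsilon^2/2\qquad{\rm for\ all}\ x\in K.
\end{equation}

\smallskip
\emph{Step 4. The contradiction.}
By~(\ref{E:Low}), (\ref{E:High}), and Step~2, outside an event of probability $7\eta$,
$$
\rho_{j+1}(z_{j+1})\geq\epsilon,\qquad\rho_j(z_j)\leq1/\epsilon,\qquad\rho_j(z_jt)\geq\epsilon.
$$
Outside a further event of probability $4\eta$, the implication~(\ref{E:Stable}) holds and
$$
t\in K,\qquad b'\in B,\qquad n_j(\pi(z'))\leq k.
$$
When all this happens, $r_j(t)\geq\epsilon^2$, and so
$$
\rho_{j+1}(z'b')=r_{j+1}(t)\,\rho_{j+1}(z_{j+1})\geq\epsilon^3/2.
$$
Thus with probability at least $1-11\eta$ the point $z'$ belongs to the set
$$
\big(\{\rho_{j+1}\geq\epsilon^3/2\}\,B\big)\cap\{n_j\circ\pi\leq k\}.
$$
This set has measure at most $2\epsilon^{-3}\cdot\#B$, and the density of $z'$ on it is at most $k/I$. By~(\ref{E:Const}) we obtain $1-11\eta<\eta$, which is false.
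\qed

\smallskip
\no
\emph{Proof of Theorem~\ref{T:Index}.}
Every embedding has a modification with average stretch at most $C_0$. For this modification,
$$
1-\eta\leq\int_{\{n\leq k\}}n\,dm\leq k\cdot m(Z).
$$
Together with Proposition~\ref{P:Upper}, this shows that the index of every embedding lies between $(1-\eta)/k$ and $I$. By Lemma~\ref{L:Comp}, the $j$-fold composition of $c$ has index $\ind(c)^j$. Letting $j\to\infty$, we conclude that $\ind(c)=1$.
\qed

\smallskip
\no
\emph{Proof of Corollary~\ref{C:SB}.}
By Theorem~\ref{T:Index} and Lemma~\ref{L:Comp}, the product of the two indices is one. Both indices are positive, so both are finite. For the last assertion, note that the inclusion of a finitely generated subgroup $\Gamma$ into $G$ is an integrable measurable embedding of index $[G:\Gamma]$.
\qed

\smallskip
\no
\emph{Proof of Theorem~\ref{T:Qi}.}
For each pair of integers $\lambda$ and $C$, the set of $(\lambda,C)$-quasi-isometric embeddings is invariant under change of base point. Conditioning on these sets, we may assume that $\lambda$ and $C$ are not random. Then $c(f,x)=f(x)$ is an integrable measurable embedding of $G$ into itself, and by Theorem~\ref{T:Index} the space $Z(c)$ has finite measure.

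Let $t\in G$ have infinite order. We apply the Poincar\'e recurrence theorem to the action of $t$ on $Z(c)$ and the set $\{n>0\}$. It shows that almost surely $n(p\,t^i)>0$ for infinitely many $i>0$, which means that $t^i\in f(G)$ for these $i$. So the attracting fixed point of $t$ belongs to $\dee f(\dee_\infty G)$.

The attracting fixed points form a countable dense subset of $\dee_\infty G$, and the image of $\dee f$ is closed. Hence $\dee f$ is almost surely onto. By the stability of quasi-geodesics $f$ is then a quasi-isometry, see~\cite[Section~1]{Me10}.
\qed

\end{document}
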